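\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pm}{\mathbb P_m}
\newcommand{\Mm}{\mathbb M_m}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\altPhi}{\widehat{\Phi}}
\newcommand{\hatsigma}{\widehat{\sigma}}

\title[Data processing by rotating the measurement]
{Data processing for alternative-mean trace divergences:
a proof by rotating the measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ be a normalized operator monotone function. Vuong, Shudo, and Osaka
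proved that the alternative-mean trace divergence $\altPhi_f$ satisfies data
processing exactly when $f^2$ is a polynomial of degree at most two, and that
pinching of faithful qubit states detects every failure. We give a short,
self-contained proof of their full classification. Pinching in an eigenbasis
of $A^{-1}\sharp B$ preserves $\altPhi_f(A,B)$, so data processing makes this
basis stationary under rotations. A single scalar derivative in the angle of
rotation then shows that the trapezoidal rule is exact for $(f^2)'$. No matrix
function is differentiated, and no singular state is approached.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Mm$ for the complex $m\times m$ matrices and $\Pm$ for the positive
definite ones. A \emph{faithful qubit state} is an element of $\mathbb P_2$
with trace one. To $A,B\in\Pm$ we attach the geometric mean of $A^{-1}$ and $B$,
\[
A^{-1}\sharp B=A^{-1/2}\bigl(A^{1/2}BA^{1/2}\bigr)^{1/2}A^{-1/2}.
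\]
Throughout, $f:(0,\infty)\to(0,\infty)$ is operator monotone with $f(1)=1$, and
\[
s:=f'(1),\qquad q:=f^2.
\]
Dumitru, Franco, Kim, and Czerwi\'nska \cite{DFKC} studied the alternative means
\[
A\hatsigma_fB=f(A^{-1}\sharp B)\,A\,f(A^{-1}\sharp B),
\]
among which are the spectral geometric mean \cite{FP}, with $f(x)=\sqrt x$, and
the Bures--Wasserstein mean \cite{BJL}, with $f$ affine. The trace gap
\[
\altPhi_f(A,B)=(1-s)\Tr A+s\Tr B-\Tr(A\hatsigma_fB)
\]
was introduced for general $f$ by Vuong, Shudo, and Osaka. Their central result
\cite[Theorem~4.1]{VSO} lists the functions $f$ for which $\altPhi_f$ obeys the
data-processing inequality (DPI). The purpose of this note is to simplify its
proof.

\subsection*{Relation to recent work}
For the powers $f(x)=x^t$ with $t\in(0,1)\setminus\{1/2\}$, qubit pinching
counterexamples were found by Le--Vu--Ho--Dinh \cite[Theorem~5.4]{LVHD}. For
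general $f$, the substantial step is to show that DPI under pinching forces $q$
to be quadratic. We know of two earlier treatments.

The proof in \cite{VSO} examines the Hessian of the trace functional on a
two-parameter family of pairs of states. The mixed entry of that Hessian is
computed by differentiating a matrix Riccati equation twice, solving two
Lyapunov equations, and applying the divided-difference formula for the
derivative of a matrix function. The outcome is the identity
\begin{equation}\label{eq:trapezoid}
q(y)-q(x)=\frac{y-x}{2}\bigl(q'(x)+q'(y)\bigr),\qquad 0<x<1<y.
\end{equation}

Dinh--Ibrahim--Huang--Vuong \cite[Lemmas~3.1 and~3.2, Theorem~3.3]{DIHV} let
faithful pairs tend to a pair of rank-one states in different ways, and compare
the limits by pinching in a suitable basis. This gives a functional equation in
two variables, which they reduce by substitutions to one of d'Alembert type and
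then solve. Their Theorem~4.4 offers another route, through two successive
limits and an eigenvalue expansion. Their results are more general than the
one considered here: they allow merely continuous kernels and also give optimal
constants.

\subsection*{Main results}
We prove all the assertions of \cite[Theorem~4.1]{VSO}; they are restated as
Theorem~\ref{thm:main}. The new step is Lemma~\ref{lem:rotation}. We keep one
pair of faithful states fixed and rotate the basis in which it is pinched. The
unpinched divergence does not depend on the angle, while the pinched divergence
is an explicit scalar expression. The two agree when the basis diagonalizes
$A^{-1}\sharp B$. Under DPI the derivative in the angle must vanish there, and
this is precisely \eqref{eq:trapezoid}. If the derivative does not vanish, a
small rotation of the appropriate sign is a counterexample. Thus one first
derivative replaces both the matrix Hessian of \cite{VSO} and the boundary
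analysis of \cite{DIHV}.

Several ingredients have earlier sources. The states used in the lemma, and the
identity \eqref{eq:trapezoid} as the target, are taken from \cite{VSO}. The
eigenbasis of $A^{-1}\sharp B$ is the fidelity-optimal measurement of Fuchs and
Caves \cite{FC}, and pinching in it is also used in \cite{DIHV}. That equality
in a DPI yields a first-order condition is the principle developed by Cree and
Sorce \cite{CS}. Rotations of a measurement basis also appear in the
optimization of measured divergences; see, for example, \cite{Salazar}.

Section~\ref{sec:def} fixes the definitions and proves the classical facts
about fidelity that we need. Section~\ref{sec:dpi} contains the rotation lemma,
the classification, and a consequence for the power family. The only outside
result on which the classification depends is that an operator monotone
function on $(0,\infty)$ is infinitely differentiable and concave
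\cite[Chapter~V]{Bhatia}.

\section{Definitions and the root fidelity}\label{sec:def}

Let $A,B\in\Pm$. The equation $RAR=B$ can be rewritten as
$(A^{1/2}RA^{1/2})^2=A^{1/2}BA^{1/2}$. Hence $R=A^{-1}\sharp B$ is its only
positive definite solution.

\begin{definition}
For $A,B\in\Pm$ and $R=A^{-1}\sharp B$, put
\begin{align*}
\mathcal F_f(A,B)&:=\Tr(A\hatsigma_fB)=\Tr\bigl(Aq(R)\bigr),\\
\mathcal F(A,B)&:=\Tr\bigl(A^{1/2}BA^{1/2}\bigr)^{1/2}=\Tr(AR).
\end{align*}
The second quantity is the \emph{root fidelity}, and
$d_{\rm BW}(A,B)^2:=\Tr A+\Tr B-2\mathcal F(A,B)$ is the squared
Bures--Wasserstein distance.
\end{definition}

Since $\Tr B=\Tr(AR^2)$, we have
\begin{equation}\label{eq:kernels}
\begin{aligned}
\altPhi_f(A,B)&=\Tr\bigl[A\bigl((1-s)I+sR^2-q(R)\bigr)\bigr],\\
d_{\rm BW}(A,B)^2&=\Tr\bigl[A(R-I)^2\bigr].
\end{aligned}
\end{equation}
Conjugating $A$ and $B$ by a unitary $U$ conjugates $R$ by $U$, so
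\begin{equation}\label{eq:unitary}
\mathcal F_f(U^*AU,U^*BU)=\mathcal F_f(A,B).
\end{equation}
For diagonal matrices $R$ is diagonal, and
\begin{equation}\label{eq:diagonal}
\mathcal F_f(A,B)=\sum_j\kappa(A_{jj},B_{jj}),
\qquad\text{where }\ \kappa(p,z):=p\,q\bigl(\sqrt{z/p}\bigr).
\end{equation}

We abbreviate ``positive and trace preserving'' to PTP, and ``completely
positive and trace preserving'' to CPTP. The following lemma is classical. Its
proof combines Alberti's variational formula \cite{Alberti} and Choi's
inequality \cite{Choi} into one sum of nonnegative terms; compare
\cite[Lemma~2.1]{DIHV}.

\begin{lemma}\label{lem:fidelity}
The root fidelity is jointly concave on $\Pm\times\Pm$. If
$\Psi:\Mm\to\mathbb M_\ell$ is a PTP linear map and $A,B,\Psi(A),\Psi(B)$ are
positive definite, then $\mathcal F(\Psi(A),\Psi(B))\ge\mathcal F(A,B)$.
\end{lemma}

\begin{proof}
Let $R=A^{-1}\sharp B$, and let $S\in\mathbb P_\ell$ have spectral
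decomposition $\sum_j\lambda_jP_j$. Positivity of $\Psi$, the relation $RAR=B$,
and trace preservation give
\begin{align*}
0&\le\sum_j\lambda_j^{-1}
\Tr\Bigl[P_j\,\Psi\bigl((\lambda_jI-R)A(\lambda_jI-R)\bigr)\Bigr]\\
&=\Tr\bigl(S\Psi(A)\bigr)+\Tr\bigl(S^{-1}\Psi(B)\bigr)-2\mathcal F(A,B).
\end{align*}
For $S=\Psi(A)^{-1}\sharp\Psi(B)$ we have $S^{-1}\Psi(B)=\Psi(A)S$, so both
traces in the last line equal $\mathcal F(\Psi(A),\Psi(B))$. This proves the
inequality. Taking $\Psi$ to be the identity shows that $2\mathcal F(A,B)$ is
the minimum over $S\in\Pm$ of the linear functions $\Tr(SA)+\Tr(S^{-1}B)$.
Hence $\mathcal F$ is jointly concave.
\end{proof}

\section{Rotated pinching and exact data processing}\label{sec:dpi}

Following \cite{VSO}, we say that $\altPhi_f$ satisfies \emph{exact DPI} under
a class of trace-preserving linear maps if
\[
\altPhi_f(\Psi(A),\Psi(B))\le\altPhi_f(A,B)
\]
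for every $\Psi:\Mm\to\mathbb M_\ell$ in the class, in all sizes, whenever
$A,B,\Psi(A),\Psi(B)$ are positive definite. The terms $\Tr A$ and $\Tr B$ are
unaffected by $\Psi$, so the inequality says that $\Psi$ does not decrease
$\mathcal F_f$.

Diagonal pinching on $\mathbb M_2$ is the CPTP map
\begin{equation}\label{eq:pinching}
\mathcal P(X):=\diag(X_{11},X_{22})=\tfrac12(X+JXJ),
\qquad J=\diag(1,-1).
\end{equation}
For a real symmetric $2\times2$ matrix $X$ and $\theta\in\mathbb R$, write
\[
X_\theta:=U_\theta^TXU_\theta,\qquad
U_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix}.
\]
Finally, for $x,y>0$, let
\[
T(x,y):=(y-x)\bigl(q'(x)+q'(y)\bigr)-2\bigl(q(y)-q(x)\bigr).
\]

\begin{lemma}\label{lem:rotation}
Let $x,y>0$ and $\Lambda=\diag(x,y)$, and let
\[
\rho=\begin{pmatrix}a&r\\r&b\end{pmatrix},\qquad
\sigma=\Lambda\rho\Lambda=\begin{pmatrix}ax^2&rxy\\rxy&by^2\end{pmatrix}
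\]
be real and positive definite. Then the function
\[
\Delta(\theta):=
\mathcal F_f\bigl(\mathcal P(\rho_\theta),\mathcal P(\sigma_\theta)\bigr)
-\mathcal F_f(\rho_\theta,\sigma_\theta)
\]
is smooth, with $\Delta(0)=0$ and $\Delta'(0)=r\,T(x,y)$.
\end{lemma}

\begin{proof}
Since $\rho^{-1}\sharp\sigma=\Lambda$, equations \eqref{eq:unitary} and
\eqref{eq:diagonal} give
\[
\Delta(\theta)
=\sum_{j=1}^2\kappa\bigl((\rho_\theta)_{jj},(\sigma_\theta)_{jj}\bigr)
-\bigl(aq(x)+bq(y)\bigr).
\]
This is smooth and vanishes at $\theta=0$. At $\theta=0$ the two diagonal
entries of $X_\theta$ have derivatives $2X_{12}$ and $-2X_{12}$. The arguments
of $\kappa$ therefore start at $(a,ax^2)$ and $(b,by^2)$, with velocities
$2r(1,xy)$ and $-2r(1,xy)$. For $p,w>0$,
\[
\nabla\kappa(p,pw^2)=\Bigl(q(w)-\frac w2\,q'(w),\ \frac{q'(w)}{2w}\Bigr).
\]
By the chain rule,
\[
\Delta'(0)=r\bigl[2q(x)+(y-x)q'(x)\bigr]-r\bigl[2q(y)+(x-y)q'(y)\bigr]
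=r\,T(x,y).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~4.1]{VSO}}]\label{thm:main}
For an operator monotone function $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$,
the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\altPhi_f$ satisfies exact DPI under all PTP maps.

\item[\rm(ii)]
$\mathcal F_f(\mathcal P(\rho),\mathcal P(\sigma))\ge\mathcal F_f(\rho,\sigma)$
for all faithful qubit states $\rho,\sigma$.

\item[\rm(iii)] $f^2$ is a polynomial of degree at most two.

\item[\rm(iv)] $f(x)^2=\alpha+\beta x+\gamma x^2$, where
$\alpha,\beta,\gamma\ge0$, $\alpha+\beta+\gamma=1$, and
$\beta^2\ge4\alpha\gamma$.

\item[\rm(v)] $f(x)=\sqrt{((1-u)+ux)((1-v)+vx)}$ for some $u,v\in[0,1]$, which
are unique up to order.

\item[\rm(vi)] $\altPhi_f=c\,d_{\rm BW}^2$ on $\Pm\times\Pm$ for some $m\ge1$
and some $c\ge0$.

\item[\rm(vii)] $\altPhi_f$ satisfies exact DPI under all CPTP maps.

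\item[\rm(viii)] $\altPhi_f$ is jointly convex, equivalently $\mathcal F_f$ is
jointly concave, in every matrix size.
\end{enumerate}
The identity in {\rm(vi)}, once valid in one size, holds in all sizes with the
same $c$. When the conditions fail, the inequality in {\rm(ii)} is violated by
a pair of real symmetric faithful qubit states.
\end{theorem}

\begin{proof}
${\rm(ii)}\Rightarrow{\rm(iii)}$.
We assume (ii) only for real states, so that the last assertion of the theorem
will follow as well. Given $0<x<1<y$, choose $a,b>0$ with $a+b=1$ and
$ax^2+by^2=1$, which is possible because $x^2<1<y^2$. Take $0<r<\sqrt{ab}$.
The matrices $\rho_\theta,\sigma_\theta$ of Lemma~\ref{lem:rotation} are then
real symmetric faithful states. Thus $\Delta(\theta)\ge0=\Delta(0)$ for all
$\theta$, so $\Delta'(0)=0$ and $T(x,y)=0$. Differentiating this identity twice
in either variable gives
\[
0=\partial_x^2T(x,y)=(y-x)\,q'''(x),\qquad
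0=\partial_y^2T(x,y)=(y-x)\,q'''(y).
\]
Hence $q'''$ vanishes on $(0,1)\cup(1,\infty)$, and at $1$ by continuity.

\smallskip
${\rm(iii)}\Rightarrow{\rm(v)}$.
Write $q(x)=\alpha+\beta x+\gamma x^2$. Since $f$ is concave,
\[
\beta^2-4\alpha\gamma=(q')^2-2qq''=-4f^3f''\ge0.
\]
So every zero of $q$ is real, and none is positive because $q>0$ on
$(0,\infty)$. As $q(1)=1$, the polynomial $q$ is a product of at most two
factors $(x+\tau)/(1+\tau)$ with $\tau\ge0$. Such a factor equals $(1-u)+ux$
with $u=1/(1+\tau)\in(0,1]$, and a missing factor corresponds to $u=0$.
Uniqueness follows from $u+v=q'(1)$ and $uv=\gamma$.

\smallskip
${\rm(v)}\Rightarrow{\rm(iv)}$.
Expanding gives $\alpha=(1-u)(1-v)$, $\beta=u(1-v)+v(1-u)$, and $\gamma=uv$.
These are nonnegative, their sum is one, and $\beta^2-4\alpha\gamma=(u-v)^2$.

\smallskip
${\rm(iv)}\Rightarrow{\rm(vi)}$.
From $2s=q'(1)=\beta+2\gamma$ we get $s-\gamma=1-s-\alpha=\beta/2$. Therefore,
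with $c=\beta/2$,
\begin{equation}\label{eq:scalar}
(1-s)+sx^2-q(x)=c\,(x-1)^2,\qquad x>0,
\end{equation}
and \eqref{eq:kernels} gives (vi).

\smallskip
${\rm(vi)}\Rightarrow{\rm(i)}$ and ${\rm(viii)}$.
Evaluating (vi) at $(I_m,x^2I_m)$ gives \eqref{eq:scalar} with the constant $c$
of (vi). By \eqref{eq:kernels}, $\altPhi_f=c\,d_{\rm BW}^2$ in every size.
Since $c\ge0$, Lemma~\ref{lem:fidelity} yields exact DPI under PTP maps and
joint convexity of $\altPhi_f$. The two forms of (viii) are equivalent because
$\altPhi_f+\mathcal F_f$ is linear in $(A,B)$.

\smallskip
${\rm(i)}\Rightarrow{\rm(vii)}\Rightarrow{\rm(ii)}$.
Every CPTP map is PTP, and $\mathcal P$ is CPTP.

\smallskip
${\rm(viii)}\Rightarrow{\rm(ii)}$.
By \eqref{eq:pinching}, joint concavity, and \eqref{eq:unitary},
\[
\mathcal F_f(\mathcal P(\rho),\mathcal P(\sigma))
\ge\tfrac12\mathcal F_f(\rho,\sigma)+\tfrac12\mathcal F_f(J\rho J,J\sigma J)
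=\mathcal F_f(\rho,\sigma).\qedhere
\]
\end{proof}

\begin{remark}
In (viii), any one size $m\ge2$ suffices. The last step uses only size two, and
$\mathcal F_f(A\oplus I_{m-2},B\oplus I_{m-2})=\mathcal F_f(A,B)+m-2$.

As observed in \cite{VSO}, every pair $u,v\in[0,1]$ does occur in (v). The
corresponding function sends $X$ to $((1-u)I+uX)\sharp((1-v)I+vX)$, and the
geometric mean is monotone in each argument \cite{KA}.
\end{remark}

Lemma~\ref{lem:rotation} applies to any pair of faithful qubit states after a
change of basis. For the power family, this strengthens the existence of
counterexamples proved in \cite[Theorem~5.4]{LVHD}.

\begin{corollary}\label{cor:power}
Let $f(x)=x^t$ with $t\in(0,1)\setminus\{1/2\}$. For every noncommuting pair of
faithful qubit states $\rho,\sigma$, there is a unitary $V$ such that
\[
\altPhi_f\bigl(\mathcal P(V^*\rho V),\mathcal P(V^*\sigma V)\bigr)
>\altPhi_f(\rho,\sigma).
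\]
\end{corollary}

\begin{proof}
Choose an orthonormal eigenbasis of $\rho^{-1}\sharp\sigma$, with eigenvalues
$x\le y$, and adjust its phases to make $\rho$ real. The pair then has the form
in Lemma~\ref{lem:rotation}. Since the states do not commute, $r\ne0$ and
$x<y$. Two integrations by parts give
\[
T(x,y)=\int_x^y(\xi-x)(y-\xi)\,q'''(\xi)\,d\xi .
\]
This is nonzero, because $q'''(\xi)=2t(2t-1)(2t-2)\xi^{2t-3}$ has a constant
nonzero sign. Thus $\Delta'(0)\ne0$, and $\Delta(\theta)<0$ for every small
$\theta$ of the opposite sign. Let $V$ be the change of basis followed by such
a rotation.
\end{proof}

\section{Concluding remarks}

The value $\altPhi_f(A,B)$ is the classical divergence produced by one
particular measurement, and that measurement does not depend on $f$. Data
processing requires it to be optimal among all measurements.
Lemma~\ref{lem:rotation} shows that even its stationarity on real qubit states
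forces $f^2$ to be quadratic.

The implication ${\rm(ii)}\Rightarrow{\rm(iii)}$ uses only that $q$ is of class
$C^3$, which is automatic for operator monotone $f$. For kernels that are only
continuous, we refer to \cite{DIHV}.

\end{document}
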